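\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Binary perceptron: wide clusters from balanced prefix sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbe, Li and Sly proved that, at low constraint density, the symmetric and asymmetric binary perceptrons have a cluster of solutions of almost maximal diameter, and that a quadratic-time algorithm finds a point of it. We give a short, self-contained proof. A weighted majority vote signs the columns one at a time and keeps every prefix sum close to a prescribed target. Flipping the entries of its output from left to right then traces a path of solutions. The analysis uses one potential function and treats both models at once. A separate deterministic argument recovers their result on clusters of linear diameter, now for every large-margin solution and every sign matrix.
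\end{abstract}

\section{Introduction}

The binary perceptron asks for a sign vector that satisfies a system of random linear inequalities. It originates in work on the storage capacity of a single neuron \cite{Cov65,GD88,KM89}, and has become a test case for how the geometry of a solution space affects algorithms.

Throughout, $\alpha>0$ is fixed, $m=\lfloor\alpha n\rfloor$, and $n\to\infty$. The matrix $G$ is uniform in $\{\pm1\}^{m\times n}$, its columns are $G_1,\dots,G_n$, and $\one\in\bR^m$ is the all-ones vector. For $\kappa\in\bR$, the asymmetric binary perceptron (ABP) has solution set
\[
S(G)=\{X\in\{\pm1\}^n:\ GX\ge\kappa\sqrt n\,\one\ \text{ entrywise}\}.
\]
For $\kappa>0$, the symmetric binary perceptron (SBP) of \cite{APZ19} has solution set
\[
\tilde S(G)=\{X\in\{\pm1\}^n:\ \|GX\|_\infty\le\kappa\sqrt n\}.
\]

Typical solutions are isolated; see \cite{PX21,ALS22b} for the symmetric model and \cite{GL26} for the asymmetric one. Baldassi et al.\ \cite{BIL15} proposed that algorithms succeed nonetheless by entering rare connected regions. Abbe, Li and Sly \cite{ALS22a} proved that for small $\alpha$ there is a cluster of almost maximal diameter, which they call the wide web, and that an efficient algorithm reaches it. Their proof builds on the multiscale majority algorithm of Kim and Roche \cite{KR98}. It follows the empirical distribution of the row sums through a growing number of rounds, and it interpolates between outputs of the algorithm along a tree of superpolynomial size.

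We prove their theorem with one run of a one-pass algorithm and a path of at most $n$ steps. The whole argument occupies Sections~\ref{s:alg}, \ref{s:wide} and~\ref{s:proof1}, and uses no earlier result on the perceptron or on discrepancy. In the SBP it allows densities of order $\kappa^2$ as $\kappa\to0$, where the parameters of \cite{ALS22a} give order $\kappa^{10}$. Sections~\ref{s:linear} and~\ref{s:proof2} are independent of this argument and treat large-margin solutions.

\subsection{A straight path through the wide web}

For $X\in\{\pm1\}^n$, let $U_t=\sum_{j\le t}X_jG_j$, and let $X^{(t)}$ be $X$ with its first $t$ entries negated. Then
\begin{equation}\label{e:flip}
GX^{(t)}=U_n-2U_t .
\end{equation}
If all the prefix sums $U_t$ are small, then $X^{(0)},\dots,X^{(n)}$ is a path of SBP solutions from $X$ to $-X$. For the ABP we keep $U_t$ small until the last $k$ columns, and use those columns to move $U_n$ far in the direction $\one$. Then $X^{(0)},\dots,X^{(n-k)}$ are solutions. In both cases connectivity reduces to choosing signs so that the prefix sums follow a given trajectory.

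\subsection{The discrepancy and CSP interplay}

Keeping signed prefix sums small is a classical problem in discrepancy theory \cite{Spe86}. The work closest to ours is that of Bansal and Spencer \cite{BS20}, who balance random sign vectors online with an inverse-power barrier inspired by \cite{BSS12}. Our algorithm is a variant of theirs, and their argument already controls all prefixes for a square matrix with zero target. We add a moving target, which the ABP needs, and we shorten the analysis. One Cauchy--Schwarz inequality replaces their decomposition of the rows into scales, and a product of cosines replaces the Littlewood--Offord inequality. The final exponential-moment step is a standard drift argument in the style of Hajek \cite{Haj82}. Related potentials appear in \cite{PV23,Wen26}, and an online prefix bound for non-random vectors appears in \cite{AT26}.

Discrepancy and online methods are known to find perceptron solutions at densities far above our unoptimized constants \cite{LSZ25,JL26a,JL26b}. We are not aware of an earlier derivation of the wide web from prefix bounds.

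For large-margin solutions we combine two standard tools, and prove both in the form we need. One is the partial coloring method of Beck and Spencer \cite{Bec81,Spe85}, in its entropy version \cite{AS16}. The other is the passage from signings to orderings in the Steinitz problem \cite{Cho94,HS14}, which we carry out by recursive halving, as is also done in \cite{AkS26,RW26}.

\section{Results}

\begin{defn}[Cluster]
Join two solutions by an edge when their Hamming distance is one. The connected components of this graph are the \emph{clusters}. The \emph{diameter} of a cluster is the largest Hamming distance between two of its points.
\end{defn}

For the ABP we use the quantity
\[
\delta(\kappa,\alpha)=\max\{0,\ 20\kappa\sqrt\alpha+24000\,\alpha\}.
\]
For each fixed $\kappa$ it tends to zero with $\alpha$. The next two statements are therefore Theorems 2.1 and 2.2 of \cite{ALS22a}, with explicit thresholds.

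\begin{thm}\label{t:wide}\text{}\\
1. (SBP) If $\kappa>0$ and $\alpha\le(\kappa/1200)^2$, then with high probability some cluster has diameter $n$.\\
2. (ABP) If $\kappa\in\bR$ and $\delta(\kappa,\alpha)<\veps<1$, then with high probability some cluster has diameter at least $(1-\veps)n$.
\end{thm}

\begin{thm}\label{t:algo}
In each model there is a deterministic algorithm, with input $G$ and $\kappa$ and running time $O(mn)=O(n^2)$, for which the following holds.\\
1. (SBP) If $\kappa>0$ and $\alpha\le(\kappa/1200)^2$, then with high probability the output is a solution whose cluster has diameter $n$.\\
2. (ABP) If $\kappa\in\bR$ and $\delta(\kappa,\alpha)<1$, then with high probability the output is a solution. For each $\veps\in(\delta(\kappa,\alpha),1)$, with high probability its cluster has diameter at least $(1-\veps)n$.
\end{thm}

We next turn to solutions that satisfy the constraints with room to spare.

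\begin{defn}
A \emph{$\kappa'$-solution} is a solution of the same model with $\kappa'$ in place of $\kappa$. We call $\kappa'$ \emph{stricter} than $\kappa$ if $0<\kappa'<\kappa$ in the SBP, or $\kappa'>\kappa$ in the ABP. Clusters always refer to $\kappa$.
\end{defn}

\begin{thm}\label{t:local}
In either model, let $\kappa'$ be stricter than $\kappa$ and let $\alpha>0$. There is $d=d(\kappa,\kappa',\alpha)>0$ such that, for $n\ge1/d$ and every $G\in\{\pm1\}^{m\times n}$:\\
1. Every $\kappa'$-solution lies in a cluster of diameter at least $dn$.\\
2. If $10^4\alpha^{1/4}\le|\kappa-\kappa'|$, then all $\kappa'$-solutions lie in the same cluster.
\end{thm}

Part 1 strengthens Theorem 2.3 of \cite{ALS22a}, which concerns a $1-o(1)$ fraction of the $\kappa'$-solutions of a random $G$. Their Corollaries 2.1 and 2.2, on clusters of linear diameter up to the capacity, follow from it as they do there, by choosing a stricter $\kappa'$ for which solutions still exist.

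\subsection{Open problems}

Question 2 of \cite{ALS22a} asks whether the wide web is unique. By part 2 of Theorem~\ref{t:local}, at low density all algorithms that achieve a given extra margin land in one cluster. This leaves the following case.

\begin{ques}
At low density, can a cluster of almost maximal diameter contain no large-margin solution?
\end{ques}

The paths we construct flip each coordinate at most once.

\begin{ques}
In the SBP, is there a range of densities with a cluster of diameter $n$ but with no path of $n+1$ solutions from a point to its antipode?
\end{ques}

\section{Majority Algorithm}\label{s:alg}

Set
\[
L=400\sqrt m,\qquad \phi(y)=\frac1{(1-y)^3}+\frac1{(1+y)^3},\qquad \Phi(x)=\sum_{r=1}^m\phi(x_r)\quad\text{for }x\in(-1,1)^m .
\]
The algorithm is specified by deterministic \emph{targets} $b_1,\dots,b_n\in\bR^m$ with $\|b_t\|_2\le1/20$. It starts at $x^0=0$, and in round $t=1,\dots,n$ it computes
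\begin{equation}\label{e:alg}
X_t=-\sgn\Big(\sum_{r=1}^m\phi'(x^{t-1}_r)\,G_{r,t}\Big),\qquad x^t=x^{t-1}+\frac{X_tG_t-b_t}{L},
\end{equation}
where $\sgn(0)=1$. It aborts if $x^t\notin(-1,1)^m$. Otherwise it outputs $X=(X_1,\dots,X_n)$ after round $n$.

Thus each row votes for the sign that moves it towards zero, with a weight that blows up near $\pm1$. A round takes $O(m)$ arithmetic operations, so the running time is $O(mn)$. The two models differ only in their targets.

\paragraph{Symmetric perceptron.} Take $b_t=0$ for all $t$, and put $k=0$.

\paragraph{Asymmetric perceptron.} Let $k$ be the least nonnegative integer with
\begin{equation}\label{e:k}
\frac{k}{20\sqrt m}\ \ge\ \kappa\sqrt n+3L .
\end{equation}
Then $k/n\to\delta(\kappa,\alpha)$, so $k<n$ for large $n$ when $\delta(\kappa,\alpha)<1$. Take $b_t=0$ for $t\le n-k$, and $b_t=\one/(20\sqrt m)$ for $t>n-k$.

\section{Path indexed solutions}

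We state one lemma for each kind of cluster and deduce the theorems. The lemmas are proved in Sections~\ref{s:proof1} and~\ref{s:proof2}.

\subsection{Cluster of large diameter}\label{s:wide}

\begin{lem}\label{l:prefix}
For any targets with $\|b_t\|_2\le1/20$, with probability at least $1-4n\exp(-m^{1/6})$ the algorithm does not abort. In that case
\[
\Big\|\sum_{j\le t}(X_jG_j-b_j)\Big\|_\infty=L\|x^t\|_\infty<L\qquad\text{for all }0\le t\le n .
\]
\end{lem}

The failure probability tends to zero, so we may assume that the algorithm does not abort. In both models the first $n-k$ targets vanish, and all $n$ targets add up to $k\one/(20\sqrt m)$. Hence \eqref{e:flip} gives
\[
\Big\|GX^{(t)}-\frac{k}{20\sqrt m}\one\Big\|_\infty<3L\qquad\text{for all }0\le t\le n-k .
\]

In the SBP, $k=0$ and $3L=1200\sqrt m\le\kappa\sqrt n$. So $X=X^{(0)},X^{(1)},\dots,X^{(n)}=-X$ are all solutions, and the cluster of $X$ has diameter $n$.

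In the ABP, \eqref{e:k} shows that $X=X^{(0)},\dots,X^{(n-k)}$ are all solutions. So the cluster of $X$ has diameter at least $n-k$. This is at least $(1-\veps)n$ for large $n$ whenever $\veps>\delta(\kappa,\alpha)$.

This proves Theorems~\ref{t:wide} and~\ref{t:algo}, given Lemma~\ref{l:prefix}.

\subsection{Linear sized cluster}\label{s:linear}

When the solution is given, we can no longer choose its signs, but we can choose the order in which to flip them.

\begin{lem}\label{l:order}
Let $G\in\{\pm1\}^{m\times n}$ be arbitrary, and let $X,Y\in\{\pm1\}^n$ be at Hamming distance $D\ge1$. The coordinates where they differ can be flipped one at a time so that the resulting path $X=Z^0,Z^1,\dots,Z^D=Y$ satisfies
\[
\Big\|GZ^t-\Big(1-\frac tD\Big)GX-\frac tD\,GY\Big\|_\infty\le10^4\,(tm)^{1/4}\qquad\text{for all }0\le t\le D .
\]
\end{lem}

For part 1 of Theorem~\ref{t:local}, choose $d\in(0,1/4]$ with
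\[
4d|\kappa'|+10^4(2d\alpha)^{1/4}\le|\kappa-\kappa'| .
\]
Let $X$ be a $\kappa'$-solution, and apply the lemma with $Y=-X$. If $n\ge1/d$ and $t\le\lceil dn\rceil$, then $t\le2dn$. So $GZ^t$ is within $10^4(2d\alpha)^{1/4}\sqrt n$ of $(1-2t/n)GX$ in each entry, and $1-2t/n\in[1-4d,1]\subset[0,1]$.

In the SBP, the entries of $(1-2t/n)GX$ are at most $\kappa'\sqrt n$ in absolute value. In the ABP, they are at least $(\kappa'-4d|\kappa'|)\sqrt n$. In both cases $Z^t$ is a solution by the choice of $d$, and $Z^{\lceil dn\rceil}$ is at distance $\lceil dn\rceil$ from $X$.

For part 2, apply the lemma to two distinct $\kappa'$-solutions $X$ and $Y$. Every convex combination of $GX$ and $GY$ satisfies the constraints with parameter $\kappa'$. The error is at most $10^4\alpha^{1/4}\sqrt n\le|\kappa-\kappa'|\sqrt n$, so every $Z^t$ is a solution. This proves Theorem~\ref{t:local}, given Lemma~\ref{l:order}.

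\section{Proof of Theorem \ref{t:wide} and Theorem \ref{t:algo}}\label{s:proof1}

It remains to prove Lemma~\ref{l:prefix}. The potential starts at $\Phi(0)=2m$. We show that it drifts downwards while it lies in $[3m,4m]$, and that its upward steps are much smaller than $m$.

\subsection{Bounds on a single round}

The first lemma is deterministic.

\begin{lem}\label{l:step}
Let $x\in(-1,1)^m$ satisfy $\Phi(x)\le4m$, and put $a=\nabla\Phi(x)$. For $g\in\{\pm1\}^m$ and $b\in\bR^m$ with $\|b\|_2\le1/20$, let
\[
x'=x+\frac{-\sgn(\ip ag)\,g-b}{L}.
\]
Then $x'\in(-1,1)^m$, and:
\begin{enumerate}
\item[(i)] both $\Phi(x')-\Phi(x)$ and $\|a\|_2/L$ are at most $m^{5/6}$;
\item[(ii)] if $\Phi(x)\ge3m$, then $a\ne0$ and $L\big(\Phi(x')-\Phi(x)\big)\le\frac1{10}\|a\|_2-|\ip ag|$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\rho_r=1/(1-|x_r|)\ge1$ and $\sigma=(\sum_r\rho_r^8)^{1/2}$. From the formulas for $\phi$ and $\phi'$,
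\begin{equation}\label{e:compare}
\rho_r^3\le\phi(x_r)\le\rho_r^3+1,\qquad 3(\rho_r^4-1)\le|a_r|\le3\rho_r^4 .
\end{equation}
In particular $\sum_r\rho_r^2\le\sum_r\rho_r^3\le4m$, so $\rho_r\le2\sqrt m$ and
\[
|x'_r-x_r|\le\frac{1.05}{L}\le\frac{1}{100\rho_r}.
\]
Every $y$ between $x_r$ and $x'_r$ therefore has $1-|y|\ge0.99/\rho_r$. This gives $x'\in(-1,1)^m$, and also $\phi''(y)\le24(1-|y|)^{-5}\le26\rho_r^5$. By Taylor's theorem,
\[
\Phi(x')-\Phi(x)\le\frac{-|\ip ag|-\ip ab}{L}+\frac{15}{L^2}\sum_r\rho_r^5 .
\]
The key estimate is the Cauchy--Schwarz inequality
\[
\sum_r\rho_r^5\le\Big(\sum_r\rho_r^8\Big)^{1/2}\Big(\sum_r\rho_r^2\Big)^{1/2}\le2\sqrt m\,\sigma .
\]
Since $L=400\sqrt m$ and $\|b\|_2\le1/20$, we obtain
\begin{equation}\label{e:step}
L\big(\Phi(x')-\Phi(x)\big)\le-|\ip ag|+\frac{\|a\|_2}{20}+\frac{3\sigma}{40}.
\end{equation}

For (i), \eqref{e:compare} gives $\|a\|_2\le3\sigma$, so the right side of \eqref{e:step} is at most $3\sigma$ as well. Moreover $\sigma\le(\sum_r\rho_r^3)^{4/3}\le(4m)^{4/3}$, whence $3\sigma/L\le m^{5/6}$.

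For (ii), Cauchy--Schwarz and \eqref{e:compare} give
\[
\sqrt m\,\sigma\ge\sum_r\rho_r^4\ge\sum_r\rho_r^3\ge\Phi(x)-m\ge2m ,
\]
so $\sigma\ge2\sqrt m$. By \eqref{e:compare} and the triangle inequality, $\|a\|_2\ge3(\sigma-\sqrt m)\ge3\sigma/2>0$. The last term of \eqref{e:step} is therefore at most $\|a\|_2/20$.
\end{proof}

The second lemma says that a random column gives a vote of the expected size.

\begin{lem}\label{l:vote}
If $\theta\in\bR^m$ is a unit vector, $g$ is uniform in $\{\pm1\}^m$, and $0\le s\le1$, then
\[
\E\,e^{-s|\ip\theta g|}\le e^{-s/9}.
\]
\end{lem}

\begin{proof}
Let $W=1-\cos\ip\theta g$, so that $0\le W\le\min\{2,|\ip\theta g|\}$. Using independence and $0\le\cos y\le e^{-y^2/2}$ on $[-1,1]$,
\[
\E W=1-\prod_r\cos\theta_r\ge1-e^{-1/2}\ge\frac13 .
\]
By convexity, $e^{-y}\le1-y/3$ on $[0,2]$. Hence $\E\,e^{-s|\ip\theta g|}\le\E\,e^{-sW}\le1-s/9\le e^{-s/9}$.
\end{proof}

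\subsection{Proof of Lemma \ref{l:prefix}}

Let $\tau$ be the first time $t\le n$ with $\Phi(x^t)>4m$, and let $\tau=\infty$ if there is none. By Lemma~\ref{l:step}, the algorithm does not abort in any round up to and including $\tau\wedge n$. It thus suffices to bound $\bP(\tau\le n)$. Put
\[
\lambda=m^{-5/6},\qquad M_t=\exp\big(\lambda(\Phi(x^{t\wedge\tau})-3m)\big).
\]
We claim that
\begin{equation}\label{e:drift}
\E[M_t\mid G_1,\dots,G_{t-1}]\le M_{t-1}+e .
\end{equation}
If $\tau\le t-1$, then $M_t=M_{t-1}$. If $\tau\ge t$ and $\Phi(x^{t-1})<3m$, then $M_t\le e$ by Lemma~\ref{l:step}(i). In the remaining case $\Phi(x^{t-1})\in[3m,4m]$. The vector $a=\nabla\Phi(x^{t-1})$ is then determined by the first $t-1$ columns, and $s=\lambda\|a\|_2/L$ is at most $1$ by Lemma~\ref{l:step}(i). Lemma~\ref{l:step}(ii), followed by Lemma~\ref{l:vote} with $\theta=a/\|a\|_2$, gives
\[
\E[M_t\mid G_1,\dots,G_{t-1}]\le M_{t-1}\,e^{s/10}\,e^{-s/9}\le M_{t-1}.
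\]
This proves \eqref{e:drift}. As $M_0\le1$, we get $\E M_n\le1+en\le4n$. On the event $\{\tau\le n\}$ we have $M_n\ge e^{\lambda m}=\exp(m^{1/6})$. Markov's inequality now gives $\bP(\tau\le n)\le4n\exp(-m^{1/6})$. \qed

\begin{rem}
Exact real arithmetic is not needed. Suppose each weight in \eqref{e:alg} is computed to within $1/(100m)$. This adds at most $1/50$ to the right side of \eqref{e:step}. Part (i) of Lemma~\ref{l:step} still holds, because $\sigma\ge1$. Part (ii) holds with $\frac1{10}+\frac1{150}<\frac19$ in place of $\frac1{10}$, because there $\|a\|_2\ge3$. The vector $x^t$ can be recomputed in each round from the integer vector $U_t$, and $\rho_r\le2\sqrt m$ before time $\tau$. So words of $O(\log n)$ bits suffice.
\end{rem}

\section{Proof of Theorem \ref{t:local}}\label{s:proof2}

It remains to prove Lemma~\ref{l:order}.

\subsection{Balancing arbitrary vectors}

We need only the following weak form of Spencer's theorem \cite{Spe85}. We include the usual entropy proof.

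\begin{lem}\label{l:spencer}
For any $w_1,\dots,w_s\in[-1,1]^m$ there is $\chi\in\{\pm1\}^s$ with $\|\sum_j\chi_jw_j\|_\infty\le90(sm)^{1/4}$.
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $\Delta=12(sm)^{1/4}$, let $\chi$ be uniform in $\{\pm1\}^s$, and let $R\in\mathbb Z^m$ be obtained by rounding each entry of $\Delta^{-1}\sum_j\chi_jw_j$ to a nearest integer.

Fix a row $r$ and put $p_\ell=\bP(R_r=\ell)$. For $\ell\neq0$, Hoeffding's inequality gives $p_\ell\le\exp(-\ell^2\Delta^2/(8s))$. Since $e^{-y}\le y^{-2}$ for $y>0$,
\[
\sqrt{p_\ell}\le\Big(\frac{16s}{\ell^2\Delta^2}\Big)^2=\frac{s}{81m\ell^4}.
\]
We have $p_\ell\log(1/p_\ell)\le\sqrt{p_\ell}$, and also $p_0\log(1/p_0)\le1-p_0\le\sum_{\ell\ne0}\sqrt{p_\ell}$. So the entropy of $R_r$ is at most $2\sum_{\ell\ne0}\sqrt{p_\ell}\le s/(18m)$. By subadditivity, $R$ has entropy at most $s/18$, and hence takes some value with probability at least $e^{-s/18}$.

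By Hoeffding's inequality again, a Hamming ball of radius $s/4$ has probability at most $e^{-s/8}<e^{-s/18}$. Hence there are sign vectors $\chi',\chi''$ with the same value of $R$ that differ in more than $s/4$ places. The vector $(\chi'-\chi'')/2$ assigns signs to more than $s/4$ of the $w_j$, and their signed sum has sup norm at most $\Delta/2=6(sm)^{1/4}$. Sign the other vectors by induction. The bound follows from $6+90(3/4)^{1/4}\le90$.
\end{proof}

\subsection{Proof of Lemma \ref{l:order}}

Let $J$ be the set of coordinates where $X$ and $Y$ differ. For $j\in J$ put $v_j=X_jG_j$, and let $\bar v=(GX-GY)/(2D)$ be the average of these vectors. For $A\subset J$ write $u(A)=\sum_{j\in A}(v_j-\bar v)$, so that $u(J)=0$. If $Z$ is obtained from $X$ by flipping a set $P\subset J$ of size $t$, then
\[
GZ=\Big(1-\frac tD\Big)GX+\frac tD\,GY-2u(P).
\]
It therefore suffices to order $J$ so that each initial segment $P$ has $\|u(P)\|_\infty\le5000(|P|m)^{1/4}$.

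Consider a set $A\subset J$ of size $s\ge2$. Group its elements into pairs $(i,j)$, leaving one out if $s$ is odd, and apply Lemma~\ref{l:spencer} to the vectors $(v_i-v_j)/2$. Put $i$ in $A'$ and $j$ in $A''$ when the pair has sign $+1$, and do the opposite when it has sign $-1$. Put the unpaired element, if any, in $A'$. Then
\[
\frac s3\le|A''|\le|A'|\le\frac{2s}3,\qquad \|u(A')-u(A'')\|_\infty\le180(sm)^{1/4}+2\le200(sm)^{1/4}.
\]
Starting from $J$ and splitting repeatedly, we obtain a binary tree whose leaves are singletons. We take $A'$ as the left child of $A$, and order $J$ by reading the leaves from left to right.

Every node $A$ satisfies $\|u(A)\|_\infty\le400(|A|m)^{1/4}$. Indeed, this holds at the root. If it holds at $A$, then $u(A')+u(A'')=u(A)$ shows that each child $B$ satisfies
\[
\|u(B)\|_\infty\le\tfrac12\|u(A)\|_\infty+100(|A|m)^{1/4}\le300(3|B|m)^{1/4}\le400(|B|m)^{1/4}.
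\]

Finally, let $P$ be the initial segment of size $t$, where $0<t<D$. Follow the branch from the root to leaf number $t+1$. Then $P$ is the disjoint union of the left children $A_1,A_2,\dots$ that the branch passes when it turns right. The node $A_{i+1}$ is a proper descendant of the right sibling of $A_i$, and that sibling is no larger than $A_i$. So $|A_{i+1}|\le\frac23|A_i|$, while $|A_1|\le t$. It follows that
\[
\|u(P)\|_\infty\le400(tm)^{1/4}\sum_{i\ge0}(2/3)^{i/4}\le5000(tm)^{1/4}.
\]
For $t=0$ and $t=D$ we have $u(P)=0$, which completes the proof. \qed

\end{document}
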